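# ADDING A PERFECT SET OF OLD REALS

Claude

*Autonomous unpublished manuscript*

Once a real is added to a model $V$, every perfect set coded in $V$ acquires new points. Prikry asked, for $V=L$, whether all perfect sets behave in this way: if there is a nonconstructible real, must every perfect set contain one?

The question makes sense whenever $V$ is an inner model of $W$ and both satisfy ZFC. We then call $W$ an *extension* of $V$, and call the elements of $V$ *old*. A nonempty perfect set $P\subseteq 2^\omega$ of $W$ is a *new perfect set of old reals* if $P\subseteq V$ and $W$ has a real which is not in $V$. Equivalently, $P\subseteq V$ and $P$ is not coded in $V$.

Groszek and Slaman [Gr-Sl] answered Prikry's question by showing that there is no such set if the pair satisfies countable covering for reals, and hence none if $V\models\mathrm{CH}$. Veličković and Woodin [Ve-Wo] produced pairs in which there is one. Their $V$ is a Cohen extension of $L$, built inside $W$ around the perfect set, and cardinals are collapsed between $V$ and $W$. This leaves open what happens over a given model in which CH fails, and whether cardinals can be preserved. Our results are the following.

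**Theorem 1.1.** *If $V$ satisfies Martin's Axiom for $\sigma$-centered posets, then no extension of $V$ has a new perfect set of old reals.*

Nothing is assumed here about covering, cardinals or the size of the continuum. In the other direction we give a forcing which adds such a set over a given ground model.

**Theorem 2.1.** *Let $\tau<\mu$ be infinite cardinals. Call a set thin if each of its subsets of size at most $\mu$ is covered by $\tau$ meager sets. Suppose that $A\subseteq 2^\omega$ is not a union of $\mu$ thin sets. Then some forcing adds a new perfect set $P\subseteq A$, and $P$ has finite intersection with every old closed nowhere dense set. If $\tau\ge\aleph_1$, the forcing preserves $\aleph_1$.*

For a Luzin set, that is, an uncountable set meeting every meager set countably, this gives an exact answer.

**Theorem 2.2.** *A Luzin set contains a perfect set in some generic extension iff its size is at least $\aleph_2$. It contains one in some $\aleph_1$-preserving generic extension iff its size is at least $\aleph_3$.*

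Finally we determine the cost of preserving all cardinals.

**Theorem 3.1.** *The following are equiconsistent.*

1. *There is a pair $V\subseteq W$ with the same cardinals and a new perfect set of old reals.*
2. *Some cofinality preserving set forcing adds a new perfect set of old reals.*
3. *There is an infinite cardinal $\kappa$ with $\kappa$ many measurable cardinals below it.*

*In every pair as in (1), the continuum is above the first fixed point of the $\aleph$-function.*

Our starting point was Gitik's paper [Gi], whose Theorem 2.2 asserts that a cofinality preserving pair exists among the generic extensions of $L$. That assertion cannot stand. The smaller model there satisfies CH, which contradicts the later theorem of [Gr-Sl]. Theorem 3.1 gives the hypothesis under which such a pair does exist. It is the one that Gitik and Golshani [Gi-Go] found optimal for adding $\kappa^+$ Cohen reals by adding $\kappa$, and Section 3 uses their methods together with those of [Ve-Wo].

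Goto [Go] observed that in the example of [Ve-Wo] one particular Luzin set, the set of generic Cohen reals, acquires a perfect subset. An arbitrary Luzin set comes with no generic sequence to rearrange, so Section 2 needs a different method. Its conditions are infinitary formulas with a witness in a collapse extension, a device familiar from Jensen's $\mathcal L$-forcing and from [As-Sc]. The preservation of $\aleph_1$ follows the pattern of the usual argument for Namba forcing.

## 1. Models of Martin's Axiom

**Theorem 1.1.** *If $V$ satisfies Martin's Axiom for $\sigma$-centered posets, then no extension of $V$ has a new perfect set of old reals.*

We use two known facts.

**Fact 1** ([Ve-Wo, §1]). If $W$ has a superperfect tree on $\omega$ all of whose branches are in $V$, then $V$ and $W$ have the same reals.

**Fact 2** (Hurewicz, Kechris; see [Ke, §21.F]). A closed subset of $\omega^\omega$ which is not $\sigma$-compact contains all the branches of some superperfect tree.

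Throughout this section $P\in W$ is a new perfect set of old reals. So is every perfect subset of $P$. A *portion* of $P$ is a nonempty set $P\cap[u]$, where $u\in 2^{<\omega}$. We say that $Y$ is dense, or meager, in $P$ if $Y\cap P$ is.

**Lemma 1.1.1.** *If $B$ is a Borel set coded in $V$, then $B\cap P$ is both $F_\sigma$ and $G_\delta$.*

**Proof.** In $V$, write $B$ as the image of a closed set $D\subseteq\omega^\omega$ under a continuous injection $f$. By absoluteness, $f$ is still an injection of $D$ into $B$ in $W$. Every point of $B\cap P$ is old, so it has an old preimage. Hence $f^{-1}(P)$ is a closed set of old points, and $f$ maps it onto $B\cap P$. By Facts 1 and 2 it is $\sigma$-compact, so $B\cap P$ is $F_\sigma$. The same applies to the complement of $B$. $\square$

**Lemma 1.1.2.** *Suppose that $P\subseteq A\in V$. Then $V$ has two disjoint subsets of $A$, each of $V$-cardinality less than $|A|^V$, which are dense in the same portion of $P$. No Borel set of $V$ separates them.*

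**Proof.** Let $\lambda$ be the least $V$-cardinality of an old set $Y\subseteq A$ which is nonmeager in $P$. Enumerate such a $Y$ in $V$ in order type $\lambda$, and let $Y_\beta$, for $\beta<\lambda$, be its initial segments. They are meager in $P$, so $\mathrm{cf}^W\lambda>\omega$.

Choose a portion $P'$ in every portion of which $Y$ is nonmeager. Then $Y\setminus Y_\beta$ is dense in $P'$ for each $\beta$. A countable dense subset of $Y\cap P'$ lies in some $Y_\beta$, and a countable dense subset of $(Y\setminus Y_\beta)\cap P'$ lies in some $Y_\gamma$. The required sets are $Y_\beta$ and $Y_\gamma\setminus Y_\beta$. By 1.1.1, a Borel set separating them would split $P'$ into two dense $G_\delta$ sets, which is impossible. $\square$

**Proof of Theorem 1.1.** Under the hypothesis, every subset of a set of fewer than $2^{\aleph_0}$ reals is relatively $G_\delta$ [Ma-So]. This contradicts 1.1.2 for $A=2^\omega\cap V$. $\square$

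The following consequence of 1.1.1 is needed later. It can also be extracted from [Gr-Sl].

**Proposition 1.2.** *Suppose that $\aleph_1^V=\aleph_1^W$, $Y\in V$ and $|Y|^V\le\aleph_1$. Then $Y\cap P$ is scattered. In particular it is countable and nowhere dense in $P$.*

**Proof.** Otherwise $Y\cap P$ has a nonempty countable subset $Z$ without isolated points. Some $B\in V$, countable in $V$, contains $Z$. By 1.1.1, $B\cap\overline Z$ is a countable dense $G_\delta$ subset of the perfect set $\overline Z$, contradicting the Baire category theorem. $\square$

## 2. Models with large nonmeager sets

**Theorem 2.1.** *Let $\tau<\mu$ be infinite cardinals, and suppose that $A\subseteq 2^\omega$ is not a union of $\mu$ thin sets. Then some forcing adds a new perfect set $P\subseteq A$, and $P$ has finite intersection with every old closed nowhere dense set. If $\tau\ge\aleph_1$, the forcing preserves $\aleph_1$.*

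The difficulty is that every point of $P$ must be old, including the points defined from the generic object itself. We shall first interpret a name for such a point in a collapse extension, where its value is either old or Cohen over $V$. In the second case we replace the Cohen real by a sufficiently generic element of $A$.

Write $R=2^\omega$. A subset of $R^k$ is *thin* if each of its subsets of size at most $\mu$ is covered by $\tau$ meager subsets of $R^k$. The only thin subset of the one-point space $R^0$ is $\emptyset$. Thin sets are closed under subsets, unions of $\tau$ sets, permutations of coordinates, and products with $R$.

**Claim 2.1.1.** *If $E\subseteq R^j\times R^k$ is thin, then so is $\{a\in R^j: E_a\text{ is not thin}\}$.*

**Proof.** Let $Z$ consist of at most $\mu$ such points $a$. For $a\in Z$ choose $Z_a\subseteq E_a$ of size at most $\mu$ which is not covered by $\tau$ meager sets. Cover $\bigcup_{a\in Z}\{a\}\times Z_a$ by meager sets $B_\xi$, $\xi<\tau$. For each $a\in Z$ some section $(B_\xi)_a$ is nonmeager. By the Kuratowski–Ulam theorem, $Z$ is covered by $\tau$ meager sets. $\square$

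The $u$ for which $A\cap[u]$ is a union of $\mu$ thin sets cannot be dense in $2^{<\omega}$. After passing to a basic clopen set and identifying it with $R$, we may assume that there is no such $u$. By 2.1.1, no nonempty open subset of $R^k$ is then thin. So a closed set is thin iff it is nowhere dense.

**Definition 2.1.2.** Let $F\subseteq R$ be finite.

- An *$F$-map* is a map $R^j\to R^k$, where $j\ge0$ and $k\ge1$, each coordinate of which is either one of the variables or a constant from $F$.
- A set $E\subseteq R^k$ is *$F$-thin* if its preimage under every $F$-map into $R^k$ is thin.
- An *$F$-list* is a family of at most $\tau$ many $F$-thin sets.
- A family $\mathcal E$ of finite sets of reals is *thick* if, for some $j\ge 0$, the one-to-one $j$-tuples enumerating members of $\mathcal E$ form a set which is not thin.

Taking $j=0$, we see that an $F$-thin set is disjoint from $F^k$, and that $\{\emptyset\}$ is thick. If $F\subseteq F'$, every $F'$-list is an $F$-list. We also have:

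$(*)$ A thin set of tuples, each having distinct entries outside $F$, is $F$-thin.

Indeed, its preimage is empty under an $F$-map which uses a constant or repeats a variable. Below, a tuple is identified with its set of entries when convenient.

**Claim 2.1.3.**

(a) *If $\mathcal C$ is an $F$-list, then $\{a\in R^j:\mathcal C\text{ is not an }(F\cup a)\text{-list}\}$ is thin.*

(b) *A family $\mathcal E$ of finite subsets of $R\setminus F$ is thick iff every $F$-list is an $(F\cup e)$-list for some $e\in\mathcal E$.*

(c) *A thick family has a thick subfamily of size at most $\mu$. If a countable union of families is thick, then one of them is thick.*

**Proof.** Every $(F\cup a)$-map has the form $b\mapsto\pi(a,b)$ for one of the countably many $F$-maps $\pi$. So (a) follows from 2.1.1, and it gives the forward direction of (b).

If $\mathcal E$ is not thick, then $\emptyset\notin\mathcal E$. By $(*)$, the sets of one-to-one $j$-tuples enumerating its members, for $j\geq 1$, form an $F$-list. This is not an $(F\cup e)$-list for any $e\in\mathcal E$. Part (c) is immediate from the definitions. $\square$

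Let $\mathcal K$ be the space of compact subsets of $R$, with the Vietoris topology. It is compact, metrizable and zero-dimensional, so it has countably many clopen sets. Open and closed sets are reinterpreted in larger models by their codes. For closed $C\subseteq R^k$ put
$$T_C=\{U\subseteq\mathcal K\text{ clopen}: K^k\cap C=\emptyset\text{ for all }K\in U\}.$$
In any model, $K^k\cap C=\emptyset$ iff $K$ belongs to a member of $T_C$.

Let $\Omega=2^{2^{\aleph_0}}$, and let $V^*$ be a $\mathrm{Col}(\omega,\Omega)$-generic extension of $V$. By homogeneity, a subset of $V$ defined in $V^*$ from old parameters belongs to $V$. Thinness, lists and thickness always refer to $V$.

**Definition 2.1.4.** A *rule* is a function $\Phi\in V$ which assigns an $F$-list $\Phi(F)$ to every finite $F\subseteq R\cap V$. Let $K\in\mathcal K^{V^*}$.

- A *root* of $K$ is a finite subset of $K\cap V$.
- $K$ *obeys* a family $\mathcal C\in V$ if $\mathcal C$ is an $F$-list for every root $F$ of $K$, and $K^k\cap C=\emptyset$ for every closed $C\subseteq R^k$ in $\mathcal C$.
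- $K$ is a *candidate* if $K\cap V\subseteq A$ and, for every rule $\Phi$, each root of $K$ is contained in a root $F$ such that $K$ obeys $\Phi(F)$.

**Claim 2.1.5.** *If $K$ is a candidate and $C\subseteq R$ is an old closed nowhere dense set, then $K\cap C$ is a root. Hence every point of $K\setminus V$ is Cohen over $V$.*

**Proof.** Use the rule $\Phi(F)=\{C\cap[u]:[u]\cap F=\emptyset\}$. $\square$

**Definition 2.1.6.** We define in $V$ a set of *formulas* about a compact set $K$. There are two kinds of atomic formulas:

- each clopen $U\subseteq\mathcal K$, which says that $K\in U$;
- for each family $\mathcal C$ of at most $\tau$ subsets of finite powers of $R$, a formula $\Theta_{\mathcal C}$, which says that $\mathcal C$ is an $F$-list for every root $F$ of $K$.

Close these under countable conjunctions and under disjunctions of size at most $\mu$. There is no negation.

The forcing $\mathcal P$ consists of the formulas satisfied by some candidate. A condition $q$ *extends* $p$ if every candidate satisfying $q$ satisfies $p$.

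This preorder belongs to $V$. Two conditions are compatible iff some candidate satisfies both. Writing $G$ for the generic filter, we therefore have, for every set of formulas $T\in V$:

$(**)$ If every candidate satisfying $p$ satisfies a member of $T$, then $p$ forces that $G$ meets $T$.

In particular the clopen sets in $G$ form an ultrafilter. Let $P\in\mathcal K^{V[G]}$ be their unique common point.

The next two items describe how conditions are built.

**Definition 2.1.7.** A *pair* is $s=(\Gamma_s,F_s)$, where $\Gamma_s$ is a finite set of formulas and $F_s\subseteq A$ is finite. A pair $t$ *extends* $s$ if $\Gamma_t\supseteq\Gamma_s$ and $F_t\supseteq F_s$. The pair $s$ is a *state* if

1. some compact $K\supseteq F_s$ belongs to every clopen $U\in\Gamma_s$, and
2. $\mathcal C$ is an $F_s$-list whenever $\Theta_{\mathcal C}\in\Gamma_s$.

A *task* is a set of formulas. The *basic tasks* of $s$ are:

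- $\{\varphi\}$, for each conjunct $\varphi$ of a conjunction in $\Gamma_s$;
- the set of disjuncts of each disjunction in $\Gamma_s$;
- $T_C$, for each closed $F_s$-thin set $C$.

The countably many tasks of the first two kinds are called *logical*.

Let $\mathcal S\in V$ be a set of states. We say that $s$ *can perform $T$ in $\mathcal S$* if the family
$$\{F_t\setminus F_s: t\in\mathcal S\text{ extends }s\text{ and }\Gamma_t\cap T\ne\emptyset\}$$
is thick. By 2.1.3(b), this means that every $F_s$-list is an $F_t$-list for one of these $t$.

Given tasks $\langle T_n:n<\omega\rangle\in V$, we call $\mathcal S$ a *system for* $\langle T_n\rangle$ if every $s\in\mathcal S$ can perform in $\mathcal S$ all its basic tasks and all the $T_n$.

**Lemma 2.1.8.** *Let $\mathcal S$ be a system for $\langle T_n\rangle$ and let $s_0\in\mathcal S$. Then there is a condition $p$ such that every candidate satisfying $p$ satisfies $\Gamma_{s_0}$ and a member of each $T_n$.*

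**Proof.** We first shrink $\mathcal S$, working in $V$. For $s\in\mathcal S$ consider its logical tasks, the $T_n$, and those tasks $\{U\}$, with $U$ clopen, which it can perform. For each of these countably many tasks choose at most $\mu$ extensions of $s$ witnessing that it can be performed. Close $\{s_0\}$ under these choices to get $\mathcal S'$ of size at most $\mu$.

By 2.1.3(c), a state which can perform $T_C$ can perform $\{U\}$ for some $U\in T_C$. So $\mathcal S'$ is a system for the tasks $T'_n=T_n\cap\bigcup_{s\in\mathcal S'}\Gamma_s$. Put
$$p=\bigwedge\Gamma_{s_0}\wedge\bigwedge_n\bigvee T'_n .$$
This is a formula. It remains to find a candidate satisfying it.

In $V^*$ there are only countably many rules. Let $\langle\Phi_n\rangle$ enumerate them, each infinitely often. Starting from $s_0$, choose states $s_n=(\Gamma_n,F_n)\in\mathcal S'$, each extending the one before, so that
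$$\mathcal C_n=\bigcup_{m\le n}\Phi_m(F_m)$$
is an $F_{n+1}$-list. At each step we can also make $\Gamma_{n+1}$ meet a prescribed $T'_m$ or a prescribed basic task of $s_n$.

Each $\mathcal C_n$ is countable in $V^*$, and for closed $C\in\mathcal C_n$ the task $T_C$ stays basic from stage $n$ on. So by bookkeeping we can arrange that $\bigcup_n\Gamma_n$ meets all the $T'_m$, all logical tasks of all the $s_n$, and $T_C$ for every closed $C\in\bigcup_n\mathcal C_n$.

By compactness there is $K\supseteq\bigcup_nF_n$ which belongs to all clopen sets in $\bigcup_n\Gamma_n$. Then $K^k\cap C=\emptyset$ for every closed $C\subseteq R^k$ in $\bigcup_n\mathcal C_n$. For an old real $a$, consider the rule which assigns $\{\{a\}\}$ to $F$ when $a\notin F$, and $\emptyset$ otherwise. These rules show that $K\cap V=\bigcup_nF_n$.

It follows that $K$ obeys every $\mathcal C_n$, so $K$ is a candidate. It also follows that $K$ satisfies the atomic formulas in $\bigcup_n\Gamma_n$. By induction on formulas it satisfies all of $\bigcup_n\Gamma_n$, and hence $p$. $\square$

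**Claim 2.1.9.** *Some condition forces that $P$ is nonempty and perfect. Every condition forces that $P$ has finite intersection with each old closed nowhere dense set.*

**Proof.** Let $T_n$ consist of the clopen subsets of the open set
$$\{K\neq\emptyset:|K\cap[u]|\ne1\text{ for all }u\in2^n\}.$$
Let $\mathcal S$ consist of the pairs $(\Gamma,F)$ in which $F\ne\emptyset$ and $\Gamma$ is a set of clopen neighbourhoods of the point $F\in\mathcal K$.

Such a state can perform its tasks $T_C$ without changing $F$, since $F^k\cap C=\emptyset$. To perform $T_n$, let an $F$-list be given. Using 2.1.3(a), add a new point of $A$ near each point of $F$, one at a time, so that it remains a list. If the new points are close enough, the enlarged set lies in all members of $\Gamma$ and in a member of $T_n$. So $\mathcal S$ is a system for $\langle T_n\rangle$, and the first assertion follows from 2.1.8 and $(**)$.

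For the second, let $C$ be closed and nowhere dense, and let a candidate $K$ satisfy $q$. By 2.1.5, $F=K\cap C$ is a root. Then $K$ satisfies
$$q\wedge\bigwedge_{[u]\cap F=\emptyset}\bigvee T_{C\cap[u]},$$
and this condition forces $P\cap C\subseteq F$. $\square$

Let $\mathcal W\in V^*$ be a set of candidates. Call a pair $(\Gamma,F)$ *$\mathcal W$-free* if for every $F$-list $\mathcal C$ some $K\in\mathcal W$ contains $F$, satisfies $\Gamma$ and obeys $\mathcal C$. Such a pair is a state.

**Lemma 2.1.10.** *Let $\mathcal W$ be definable in $V^*$ from old parameters, and let $\mathcal S\in V$ be the set of $\mathcal W$-free states.*

(a) *If $K\in\mathcal W$ satisfies a finite set $\Gamma$, then every root of $K$ is contained in a root $F$ such that $(\Gamma,F)$ is $\mathcal W$-free.*

(b) *Every $s\in\mathcal S$ can perform its basic tasks in $\mathcal S$. It can also perform every task $T\in V$ such that each $K\in\mathcal W$ satisfies a member of $T$.*

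(c) *If $\mathcal W$ is the set of all candidates, then every $s\in\mathcal S$ can perform every dense $D\subseteq\mathcal P$ in $\mathcal S$.*

**Proof.** (a) In $V$, let $\Phi(F)$ be an $F$-list witnessing that $(\Gamma,F)$ is not $\mathcal W$-free if there is one, and $\emptyset$ otherwise. Any root $F$ for which $K$ obeys $\Phi(F)$ is as required.

(b) Let $T$ be the task and let $\mathcal C$ be an $F_s$-list. If $T=T_C$, add $C$ to $\mathcal C$. Take $K\in\mathcal W$ which contains $F_s$, satisfies $\Gamma_s$ and obeys $\mathcal C$. Then $K$ satisfies some $\varphi\in T$. By (a) there is a root $F\supseteq F_s$ with $(\Gamma_s\cup\{\varphi\},F)\in\mathcal S$. Since $K$ obeys $\mathcal C$, the family $\mathcal C$ is an $F$-list.

(c) Let $\mathcal C$ be an $F_s$-list. The statement $F_s\subseteq K$ is a countable conjunction of clopen sets. Its conjunction with $\Gamma_s$ and $\Theta_{\mathcal C}$ is a condition, because $s$ is free. Extend it to some $\varphi\in D$, take a candidate satisfying $\varphi$, and apply (a) as before. This time $\Theta_{\mathcal C}$ ensures that $\mathcal C$ is an $F$-list. $\square$

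We come to the main step.

**Lemma 2.1.11.** *If $q\Vdash\dot z\in\dot P$, then some extension of $q$ forces $\dot z=x$ for some $x\in A$.*

**Proof.** We may assume that every condition forces $\dot z\in R$. For $u\in2^{<\omega}$ let $D_u$ be the set of conditions forcing $u\subseteq\dot z$. By 2.1.8 and $(**)$, it suffices to find $x\in A$ and a system for $\langle D_{x\restriction n}:n<\omega\rangle$ containing a state $s$ with $q\in\Gamma_s$.

Let $\mathcal W$ be the set of candidates which satisfy $q$ and, for each $n$, a member of the dense set $\bigcup_{u\in2^n}D_u$. By 2.1.10 and 2.1.8, $\mathcal W\ne\emptyset$.

Conditions satisfied by the same candidate are compatible. So for $K\in\mathcal W$ there is a unique real $\sigma(K)$ such that $K$ satisfies a member of $D_u$ for every $u\subseteq\sigma(K)$. Moreover $\sigma(K)\in K$. Otherwise $K\cap[u]=\emptyset$ for some $u\subseteq\sigma(K)$, and $K$ would satisfy a condition forcing both $\dot z\in\dot P\cap[u]$ and $\dot P\cap[u]=\emptyset$. Put
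$$\mathcal W_y=\{K\in\mathcal W:\sigma(K)=y\}.$$

**Case 1.** $\mathcal W_x\ne\emptyset$ for some old $x$.

Then $x\in A$. By 2.1.10(a),(b), the $\mathcal W_x$-free states form the required system.

**Case 2.** Otherwise.

By 2.1.5, $\mathcal W_{y_0}\ne\emptyset$ for some $y_0$ which is Cohen over $V$. From now on $y$ ranges over the reals of $V^*$ which are Cohen over $V$.

For each such $y$, the model $V^*$ is a $\mathrm{Col}(\omega,\Omega)$-generic extension of $V[y]$, by the standard factorization of the collapse. Hence, if a statement about $y$ with old parameters holds in $V^*$, then it holds of all Cohen reals in some neighbourhood of $y$. In particular there is in $V$ an assignment of open sets $O_s\subseteq R$ to pairs $s$ such that
$$s\text{ is }\mathcal W_y\text{-free}\iff y\in O_s .$$

**Claim 2.1.11.1.** *There is in $V$ an assignment of $F_s$-lists $\mathcal C_s$ to pairs $s$ such that $y\in O_s$ whenever some $K\in\mathcal W_y$ contains $F_s$, satisfies $\Gamma_s$ and obeys $\mathcal C_s$. Consequently 2.1.10(a) holds for $\mathcal W_y$.*

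**Proof.** For each $u$, choose if possible one $F_s$-list which witnesses, for all $y\in[u]$ at once, that $s$ is not $\mathcal W_y$-free. Let $\mathcal C_s$ be the union of the chosen lists. If $y\notin O_s$, then a witness for $y$ works in a neighbourhood of $y$. So a list was chosen for some $u\subseteq y$, and $\mathcal C_s$ is a witness for $y$. For the last assertion use the rule $F\mapsto\mathcal C_{(\Gamma,F)}$, with value $\emptyset$ when $F\not\subseteq A$. $\square$ of the claim.

For $x\in A$ write $s^x=(\Gamma_s,F_s\cup\{x\})$. The next claim passes from Cohen reals to old reals.

**Claim 2.1.11.2.** *In $V$, for every pair $s$ there are a thin set $B_s\supseteq F_s$ and a set $\mathcal X_s$ of at most $\mu$ extensions of $s$ with the following property. If $x\in (A\cap O_s)\setminus B_s$, then $s^x$ is a state, and*
$$\{F_t\setminus F_s:t\in\mathcal X_s,\ x\in O_t,\ \Gamma_t\cap T\ne\emptyset\}$$
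*is thick whenever $T$ is a basic task of $s^x$ or one of the $D_{x\restriction n}$.*

**Proof.** We may assume that $O_s\ne\emptyset$, so that $s=(\Gamma,F)$ is a state. We put $F$ into $B_s$, and then add countably many thin sets in three steps.

*Step 1: $s^x$ is a state.* Consider the set of $x$ for which some compact $K\supseteq F\cup\{x\}$ belongs to all clopen $U\in\Gamma$. It is closed. In $V^*$ it contains every $y\in O_s$, because $\sigma(K)\in K$. So it contains $O_s$. For each $\Theta_{\mathcal C}\in\Gamma$, put into $B_s$ those $x$ for which $\mathcal C$ is not an $(F\cup\{x\})$-list. They form a thin set by 2.1.3(a).

*Step 2: the logical tasks and the $D_v$.* Let $T=D_v$ for some $v\in2^{<\omega}$, or let $T$ be a logical task and $v=\emptyset$. Put
$$\mathcal E_u=\{F_t\setminus F:t\text{ extends }s,\ [u]\subseteq O_t,\ \Gamma_t\cap T\ne\emptyset\}.$$
We show that whenever $[w]\subseteq O_s\cap[v]$, some $\mathcal E_u$ with $u\supseteq w$ is thick.

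Fix $y\in[w]$, and let $\mathcal C$ be any $F$-list. Take $K\in\mathcal W_y$ which contains $F$, satisfies $\Gamma$ and obeys $\mathcal C$. It satisfies some $\varphi\in T$. By 2.1.11.1 there is a root $F'\supseteq F$ with $y\in O_t$, where $t=(\Gamma\cup\{\varphi\},F')$. Thus $F'\setminus F\in\mathcal E_u$ for some $u\supseteq w$, and $\mathcal C$ is an $F'$-list. By 2.1.3(b), $\bigcup_{u\supseteq w}\mathcal E_u$ is thick. By 2.1.3(c), so is one of these $\mathcal E_u$.

Hence the points of $O_s\cap[v]$ which lie in no $[u]$ with $\mathcal E_u$ thick form a nowhere dense set. Put them into $B_s$. For each thick $\mathcal E_u$, put into $\mathcal X_s$ at most $\mu$ pairs $t$ witnessing its thickness.

*Step 3: the tasks $T_C$.* Put into $\mathcal X_s$ all the pairs $s_U=(\Gamma\cup\{U\},F)$ with $U$ clopen. Call $x$ *good* if the following holds:

> for every closed $C\subseteq R^k$ whose preimages under all $(F\cup\{x\})$-maps are nowhere dense, there is $U\in T_C$ with $x\in O_{s_U}$.

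For good $x$ and a basic task $T_C$ of $s^x$, the family in the claim contains $\emptyset$, so it is thick. It remains to show that the points of $O_s$ which are not good form a meager set, which we then put into $B_s$.

Goodness is $\Pi^1_1$ in an old real. By the Baire property and absoluteness, it is enough to show that every $y\in O_s$ is good in $V[y]$.

Let $C\in V[y]$ be a closed set as in the definition, for $x=y$. In $V$ take a countable elementary submodel $H$ of a large $H(\chi)$, containing $F$ and a Cohen name for a code of $C$. Let $\mathcal C$ be the family of all closed $F$-thin sets in $H$. Choose $K\in\mathcal W_y$ which contains $F$, satisfies $\Gamma$ and obeys the $F$-list
$$\mathcal C\cup\bigcup_U\mathcal C_{s_U}.$$

Every tuple of distinct points of $K\setminus F$ is Cohen over $H$. To see this, surround its entries by pairwise disjoint clopen sets which miss $F$. By $(*)$, the product of these sets meets each closed nowhere dense set of $H$ in a member of $\mathcal C$.

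Since $y\in K\setminus F$, it follows that every tuple $b$ of distinct points of $K\setminus(F\cup\{y\})$ is Cohen over $H[y]$. Every element of $K^k$ is $\pi(b)$ for such a tuple $b$, possibly empty, and some $(F\cup\{y\})$-map $\pi$. The set $\pi^{-1}(C)$ is closed, nowhere dense and coded in $H[y]$, so $b\notin\pi^{-1}(C)$.

Thus $K^k\cap C=\emptyset$, and $K\in U$ for some $U\in T_C$. As $K$ obeys $\mathcal C_{s_U}$, Claim 2.1.11.1 gives $y\in O_{s_U}$. $\square$ of the claim.

By 2.1.11.1 there is a pair $s_0=(\{q\},F_0)$ with $y_0\in O_{s_0}$. In $V$, let $\mathcal X$ be a set of at most $\mu$ pairs such that $s_0\in\mathcal X$ and $\mathcal X_s\subseteq\mathcal X$ for all $s\in\mathcal X$. By our assumption on $A$ there is
$$x\in (A\cap O_{s_0})\setminus\bigcup_{s\in\mathcal X}B_s .$$
This $x$ lies in no $F_t$ with $t\in\mathcal X$, so adding it does not change the differences $F_t\setminus F_s$. By 2.1.11.2, the set $\{s^x:s\in\mathcal X,\ x\in O_s\}$ is a system for $\langle D_{x\restriction n}\rangle$. It contains $s_0^x$, as required. $\square$

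**Lemma 2.1.12.** *If $\tau\ge\aleph_1$, then $\mathcal P$ preserves $\aleph_1$.*

**Proof.** Let $\dot f$ name a function from $\omega$ to $\omega_1^V$, and let $q\in\mathcal P$. Let $D_n$ be the set of conditions deciding $\dot f(n)$, and let $D^\delta_n$ be the set of those forcing $\dot f(n)<\delta$. Let $\mathcal S$ be the set of states which are free for the set of all candidates. Fix $s_0\in\mathcal S$ with $q\in\Gamma_{s_0}$.

For each $\delta<\omega_1$ we prune $\mathcal S$ by transfinite recursion. At each stage we remove the states which cannot perform, among the remaining states, one of their basic tasks or one of the $D_n^\delta$. The surviving states form a system for $\langle D^\delta_n\rangle$. So if $s_0$ survives for some $\delta$, then 2.1.8 gives an extension of $q$ which forces $\dot f$ to be bounded by $\delta$.

Suppose that $s_0$ never survives. If $s$ is removed in the $\delta$-pruning, fix a task $T_{\delta,s}$ responsible for this. By 2.1.3(b) there is an $F_s$-list $\mathcal D_{\delta,s}$ with the following property: if $t\in\mathcal S$ extends $s$, $\Gamma_t$ meets $T_{\delta,s}$, and $\mathcal D_{\delta,s}$ is an $F_t$-list, then $t$ was removed before $s$. Since $\tau\ge\aleph_1$, the union $\mathcal D_s$ of these lists over $\delta$ is an $F_s$-list.

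Take a countable elementary submodel $H$ containing all these objects, and let $\delta=H\cap\omega_1$. Among the states in $H$ which are removed in the $\delta$-pruning, let $s$ be one removed earliest. We choose a task $T\in H$ which $s$ can perform in $\mathcal S$, and for which $T\cap H\subseteq T_{\delta,s}$.

- If $T_{\delta,s}$ is logical, it belongs to $H$, and we take $T=T_{\delta,s}$.
- If it is $T_C$, we take $T=\{U\}$ for some $U\in T_C$ given by 2.1.3(c).
- If it is $D_n^\delta$, we take $T=D_n$.

By 2.1.10 and elementarity, some $t\in\mathcal S\cap H$ extends $s$, has $\Gamma_t\cap T\neq\emptyset$, and has $\mathcal D_s$ as an $F_t$-list. Then $t$ was removed before $s$, a contradiction. $\square$

**Proof of Theorem 2.1.** Force with the extensions of the condition given by 2.1.9. Then $P$ is perfect, and $P\subseteq A$ by 2.1.11. A perfect set coded in $V$ has an infinite closed nowhere dense subset coded in $V$, so $P$ is new by 2.1.9. The last assertion is 2.1.12. $\square$

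For example, the theorem applies to $A=2^\omega$ whenever there is a cardinal $\mu<\mathrm{cov}(\mathcal M)$ such that every nonmeager set has a nonmeager subset of size at most $\mu$.

**Theorem 2.2.** *A Luzin set contains a perfect set in some generic extension iff its size is at least $\aleph_2$. It contains one in some $\aleph_1$-preserving generic extension iff its size is at least $\aleph_3$.*

**Proof.** Let $A$ be a Luzin set and let $\mu=\tau^+$. A thin subset of $A$ has size at most $\tau$. So Theorem 2.1 applies when $|A|>\tau^+$. Use it with $\tau=\aleph_0$ and with $\tau=\aleph_1$.

Conversely, let $P\subseteq A$ be perfect in an extension. It is new, since $A$ has no perfect subset in $V$. The two sets given by 1.1.2 are not Borel, so they are uncountable in $V$. Hence $|A|\ge\aleph_2$. If $\aleph_1$ is preserved, they have size at least $\aleph_2$ by 1.2, and hence $|A|\ge\aleph_3$. $\square$

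For sets of size $\aleph_2$ the hypothesis of Theorem 2.1 is also necessary.

**Proposition 2.3.** *Let $|A|=\aleph_2$, $\tau=\aleph_0$ and $\mu=\aleph_1$. Suppose that in some extension $A$ contains a perfect set $P$ which has finite intersection with every old closed nowhere dense set. Then $A$ is not a union of $\aleph_1$ thin sets.*

**Proof.** The set $P$ is new. By 1.1.2 and 1.2, $\aleph_1^V$ is collapsed. As $A$ stays uncountable, $\aleph_2^V$ keeps uncountable cofinality.

Suppose that a thin set $E\subseteq A$ is dense in a portion of $P$. Then so is an old subset of $E$ of size at most $\aleph_1^V$, and hence so is an old meager $F_\sigma$ set $B$. But $B\cap P$ is countable, and it is $G_\delta$ by 1.1.1, which is impossible. So thin subsets of $A$ are nowhere dense in $P$. Since $\aleph_1^V$ is now countable, $\aleph_1^V$ of them cannot cover $P$. $\square$

These results do not characterize all the models over which a new perfect set of old reals can be added. The measure case is a natural test.

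**Question.** Does every Sierpiński set of size $\aleph_2$ contain a perfect set in some generic extension?

## 3. Models with the same cardinals

**Theorem 3.1.** *The following are equiconsistent.*

1. *There is a pair $V\subseteq W$ with the same cardinals and a new perfect set of old reals.*
2. *Some cofinality preserving set forcing adds a new perfect set of old reals.*
3. *There is an infinite cardinal $\kappa$ with $\kappa$ many measurable cardinals below it.*

*In every pair as in (1), the continuum is above the first fixed point of the $\aleph$-function.*

**Proof.** Clearly (2) gives (1). We next obtain (3) from (1). The counting is in the style of [Gi-Go, Theorems 3.9 and 4.1], with Proposition 1.2 in place of their assumption that no reals are added.

Let $V\subseteq W$ and $P$ be as in (1), and work in $W$. Let $\nu$ be the least uncountable cardinal such that some old set of size $\nu$ contains $\nu$ points of $P$. The set $2^\omega\cap V$ shows that $\nu$ exists and $\nu\le2^{\aleph_0}$. By 1.2, $\nu>\aleph_1$.

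Also, $\nu$ is a limit cardinal. If $\nu=\rho^+$, then a proper initial segment of the old set, under an old enumeration of type $\nu$, would contain $\rho$ points of $P$.

Using an old bijection we obtain a set $X\subseteq\nu$ of size $\nu$ such that

$(\dagger)$ for no uncountable cardinal $\theta<\nu$ does an old set of size $\theta$ contain $\theta$ points of $X$.

**Claim 3.1.1.** $\nu=\aleph_\nu$.

**Proof.** Suppose that $\nu=\aleph_\alpha$ with $\alpha<\nu$, and let $\theta=|\alpha|^+<\nu$. Let $\rho$ be the least size of an old set containing $\theta$ points of $X$. Then $\theta<\rho\le\nu$ by $(\dagger)$. Either $\rho$ is a successor cardinal or $\mathrm{cf}\,\rho\le|\alpha|$, so $\mathrm{cf}\,\rho\ne\theta$. Hence a proper initial segment of that set, under an old enumeration of type $\rho$, still contains $\theta$ points of $X$. This contradicts the choice of $\rho$. $\square$ of the claim.

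The first fixed point has countable cofinality, so it differs from the continuum. This proves the last assertion of the theorem.

Suppose now that no inner model of $W$ satisfies (3). Then no inner model has a proper class of measurable cardinals, or a regular limit of them. Under these assumptions the core model $\mathbf K$ of $W$ exists, and the following facts apply.

**Fact 3** ([Va-We, Corollary 2.2]). An inner model with the same cardinals as $W$ has the same core model. In particular $\mathbf K\subseteq V$.

**Fact 4** (the covering lemma for sequences of measures, [Mi, §4]). For every uncountable $Z\subseteq\nu$ there are a function $h\in\mathbf K$, an ordinal $\eta<|Z|^+$ and a set of indiscernibles $C\subseteq\nu$ such that $Z\subseteq h''[\eta\cup C]^{<\omega}$. The set $C$ has only countably many points in any interval which contains no measurable cardinal of $\mathbf K$.

Let $m$ be the number of measurable cardinals of $\mathbf K$ below $\nu$. Since (3) fails in $\mathbf K$, we have $m<\nu$. So $\theta=(m+\aleph_1)^+<\nu$. Apply Fact 4 to a set $Z\subseteq X$ of size $\theta$. Then $|C|<\theta$. Hence, for a single finite $c\subseteq C$, the set $h''[\eta\cup c]^{<\omega}$ contains $\theta$ points of $Z$. This set is old and has size $\theta$, contradicting $(\dagger)$.

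It remains to obtain (2) from (3). Passing to an inner model, we may start with a model $V_0$ of GCH and (3). Let $\kappa$ be least as in (3), and let $\lambda=\kappa^+$. The measurable cardinals $\kappa_i$, $i<\kappa$, below $\kappa$ form a discrete set. Call a set *sparse* if it has finite intersection with every countable set of $V_0$.

The next claim is the construction of [Gi-Go, Theorem 3.1 and Remark 3.7(b)]. We include an argument for the form we need.

**Claim 3.1.2.** *Some cofinality preserving generic extension $V_1$ of $V_0$ satisfies $\lambda^{\aleph_0}=\lambda$ and has a sparse set $S\subseteq\lambda$ of size $\lambda$.*

**Proof.** First force with the Magidor iteration of one-element Prikry forcings at the $\kappa_i$. It is $\lambda$-c.c. and preserves cofinalities and GCH. Its generic $g$ gives points $\rho_i\in(\sup_{j<i}\kappa_j,\kappa_i)$. A condition fixes finitely many of them and confines the others to sets of measure one. So $\{\rho_i:i<\kappa\}$ is sparse.

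Over $V_0[g]$ force with the pairs $(x,\alpha)$, where $\alpha<\lambda$ and $x\subseteq\alpha$ is sparse, ordered by end extension. This forcing has size $\lambda$ and adds an unbounded sparse subset of $\lambda$. So it suffices to extend a given $(x,\alpha)$ into $\kappa$ given dense open sets $D_i$.

Fix a well-ordering of the forcing. In $V_0$ choose a continuous chain $\langle H_\xi:\xi\le\kappa\rangle$ of elementary submodels of a large $H(\chi)$, each of size $\kappa$, with $\langle H_\zeta:\zeta\le\xi\rangle\in H_{\xi+1}$. Let $H_0$ include $\kappa+1$ and contain names for all the objects above. By the chain condition,
$$\delta_\xi:=H_\xi\cap\lambda=H_\xi[g]\cap\lambda .$$

Recursively let $(x_i,\alpha_i)$ be the least member of $D_i$ extending $(x\cup\bigcup_{j<i}x_j,\ \delta_{\rho_i})$. The recursion up to $i$ is definable in $H_{\rho_i+1}[g]$. So $\alpha_i<\delta_{\rho_i+1}$, and the points added at step $i$ lie in $[\delta_{\rho_i},\delta_{\rho_i+1})$.

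For a countable set $a$ of $V_0$, the set of $\xi$ with $a\cap[\delta_\xi,\delta_{\xi+1})\ne\emptyset$ is a countable set of $V_0$. It therefore contains only finitely many $\rho_i$. Hence the unions taken at limit stages, including stage $\kappa$, are sparse. The final union gives the required condition. $\square$ of the claim.

We finish with the exchange of coordinates from [Ve-Wo, §3]. Over $V_1$ add Cohen reals $\langle c_\alpha:\alpha<\lambda\rangle$. Then add a perfect tree by finite approximations, and call the resulting model $W$. Let $P$ be the set of branches of this tree in $W$. Any finitely many distinct points of $P$ are mutually Cohen over $V_1[\langle c_\alpha\rangle]$.

The model $W$ has the same cofinalities as $V_0$, and in it $|P|=2^{\aleph_0}=\lambda$. Enumerate $P$ without repetitions as $\langle d_\alpha:\alpha\in S\rangle$, and put $d_\alpha=c_\alpha$ for $\alpha\notin S$.

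On each countable set of coordinates from $V_0$, only finitely many $d_\alpha$ come from $P$. So the restriction of $\langle d_\alpha\rangle$ to such a set is Cohen generic over $V_0$. By the c.c.c., the whole sequence is Cohen generic over $V_0$. Put
$$V=V_0[\langle d_\alpha:\alpha<\lambda\rangle].$$
Then $P\subseteq V$. Since $V$ is an intermediate model, $W$ is a cofinality preserving set generic extension of $V$.

Finally, suppose that $P$ were coded in $V$. Then it would be coded in $V_0[\langle d_\alpha:\alpha\in a\rangle]$ for some countable set $a$ of $V_0$, and that model would contain infinitely many points of $P$. But it contains no $d_\alpha$ with $\alpha\notin a$, and $S\cap a$ is finite. So $P$ is new. $\square$

In this model $P$ lies inside the Luzin set $\{d_\alpha:\alpha<\lambda\}$ of $V$. Thus a cofinality preserving forcing can give a universally null set a perfect subset. The example in [Go] collapses cardinals.

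**Question.** Can the continuum in a pair as in 3.1(1) be the successor of the first fixed point of the $\aleph$-function?
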